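\documentclass[12pt]{article}
\usepackage[english]{babel}
\usepackage{amsmath,amssymb}

\def\R{\mathbb{R}}
\def\Z{\mathbb{Z}}
\def\N{\mathbb{N}}
\def\e{\varepsilon}
\def\lb{\overline\lambda}
\def\Fb{\overline F}
\def\wa{w^\alpha}
\def\Ue{U^{\varepsilon}}
\def\hyp#1{{\bf (H#1)}}
\def\step#1{\smallskip\noindent{\bf #1.}}
\def\qed{\hfill$\Box$}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{Lemma}{Lemma}[section]

\begin{document}
\title{A Short Proof of Homogenization for Non-Coercive Hamilton-Jacobi Equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
{\footnotesize G. Barles solved the ergodic and homogenization problems for a class of periodic Hamiltonians which fail to be coercive in one direction. We give simpler proofs of both theorems. The oscillation in the non-coercive direction is bounded by observing that a running maximum of the solution is a subsolution. Convergence follows from a blow-up at the contact point, with no perturbed test function and no approximation of the Hamiltonian. The same proof removes the assumption of linear growth made for time-dependent Hamiltonians.}
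\end{abstract}

{\renewcommand{\thefootnote}{}\footnotetext{{\it Key words and phrases:} periodic homogenization, non-coercive Hamiltonians, ergodic constant, blow-up, viscosity solutions.}}

\section*{Introduction}

This article concerns the behavior, as $\e\to0$, of the solutions of
\begin{equation}\label{Fe}
\Ue_t+F(\e^{-1}x,\e^{-1}y,\e^{-1}t,D_x\Ue,D_y\Ue)=0\quad\hbox{in }\R^{n+1}\times(0,+\infty),
\end{equation}
where $x\in\R^n$, $y\in\R$, and $F(x,y,t,p,q)$ is periodic in $(x,y,t)$ and coercive in $p$ only. One may think of $F=a(x,t)|p|+b(x,y,t)|q|$, with $a>0$ and $b$ of arbitrary sign. Barles proved that such equations are ergodic and homogenize (Theorems 1.1 and 2.1 in the arXiv version of \cite{B}). Our purpose is to prove these two theorems in full by simpler means.

We first recall the background. The coercive case goes back to Lions, Papanicolaou \& Varadhan \cite{LPV}, where the cell problem is solved through a gradient bound, and the usual way to prove convergence is the perturbed test function method of Evans \cite{E}. For equations with a $u/\e$-dependence, Imbert \& Monneau \cite{IM} showed how to work with a bound on the oscillation instead, and \cite{B} carries their ideas over to (\ref{Fe}). Later, Bardi \& Terrone \cite{BT} treated other partially coercive Hamiltonians, while Achdou \& Patrizi \cite{AP} and, in the convex case, Mitake, Ni \& Tran \cite{MNT} obtained rates for the $u/\e$-problem. The general principle that ergodicity implies homogenization is established in various settings by Alvarez \& Bardi \cite{AB} and Davini \& Kosygina \cite{DK}, in both cases with perturbed test functions.

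The proof in \cite{B} doubles the variables three times: for the comparison principle, for a monotonicity property in $y$, and for the convergence. Since $F$ is merely continuous in $x$ and $p$, the last of these also needs auxiliary Hamiltonians $F^k$, their own cell problems, and the convergence of their effective Hamiltonians. We keep the comparison principle and replace the rest by three observations.

First, there is one value of $q$ at which the Hamiltonian does not depend on $y$. A suitably tilted running maximum in $y$ has exactly this slope wherever it differs from the solution. It is therefore a subsolution, and the estimate in $y$ follows. Second, the oscillations in $x$ and in $t$ can be bounded one after the other, each with one explicit test function. This avoids the Oleinik-Lax formula, the linear growth used to apply it, and the separate argument for time-independent Hamiltonians. Third, if we magnify $\Ue-\phi$ around a maximum point, $\phi$ being an {\it unperturbed} test function, we obtain in the limit a subsolution in the whole space which is bounded above. Its existence gives the required inequality at once. The same lemma yields the continuity of the effective Hamiltonian.

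Several ingredients are not ours. The use of the discounted problem, the idea of estimating separately in $y$ and in $(x,t)$, and the monotonicity property itself come from \cite{IM,B}. The proof of the comparison principle follows the one sketched in \cite{B}, which credits earlier work of Barles and Lions; we write it out in the form we need. Showing that a solution equals one of its envelopes by comparison is in the spirit of Alvarez, Lasry \& Lions \cite{ALL}, and rescaling combined with compactness is a classical tool in homogenization (see Avellaneda \& Lin \cite{AL}). To our knowledge, these two devices have not been used in the present way for (\ref{Fe}).

Section~\ref{sec:erg} treats the ergodic problem and Section~\ref{sec:hom} the homogenization. Section~\ref{sec:rem} collects some remarks, and the comparison principle is proved in the Appendix.

\section{The ergodic problem}\label{sec:erg}

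We write $X=(x,y)$, $z=(X,t)$, $P=(p,q)$, $Dw=(D_xw,D_yw)$ and $Q_T=\R^{n+1}\times[0,T]$. ``Periodic'' means $\Z^{n+2}$-periodic in $z$. The assumptions on the Hamiltonian $G(z,P)$ are as follows.

\medskip
\noindent\hyp{1} $G$ is continuous on $\R^{2n+3}$ and periodic.

\medskip
\noindent\hyp{2} $G(z,p,0)\to+\infty$ as $|p|\to+\infty$, uniformly in $z$.

\medskip
\noindent\hyp{3} $G$ is locally Lipschitz in $(y,t,q)$ and, for some $l\in\R$ and $C_3,C_4,C_5\geq0$,
$$|D_yG|\leq C_3|q+l|,\qquad |D_tG|\leq C_4(1+|q|+|G|),\qquad |D_qG|\leq C_5\qquad\hbox{a.e.}$$

Here \hyp{1} and \hyp{3} are those of \cite{B}. Our \hyp{2} is weaker, since \cite{B} requires
\begin{equation}\label{lin}
G(z,p,0)\geq C_1|p|-C_2\qquad(C_1,C_2>0)
\end{equation}
whenever $G$ depends on $t$. By Fubini's theorem and continuity, the bounds in \hyp{3} can be integrated along every line parallel to the relevant axis. In particular,
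\begin{equation}\label{pin}
G(x,y,t,p,-l)\ \hbox{ does not depend on }y.
\end{equation}
We also introduce the finite, nonnegative constants
$$C_0=\sup_z|G(z,0,0)|,\qquad A=C_0-\inf_{z,p}G(z,p,0),$$
$$R=\sup\{|p|\,:\,G(z,p,0)\leq C_0\hbox{ for some }z\}.$$

All equations are understood in the viscosity sense, subsolutions being upper semicontinuous and supersolutions lower semicontinuous. For initial value problems, they are semicontinuous up to $t=0$ and bounded on each $Q_T$. This is the usual class for comparison, which is implicit in \cite{B}.

\begin{theorem}\label{thm:erg} Assume \hyp{1}--\hyp{3}.\\
(i) For every $\alpha>0$, the equation
\begin{equation}\label{disc}
w_t+G(z,Dw)+\alpha w=0
\end{equation}
has a unique continuous periodic solution $\wa$ in $\R^{n+2}$. If $G$ does not depend on $t$, neither does $\wa$.\\
(ii) We have $\max\wa-\min\wa\leq K:=|l|+A+R\sqrt n$. The term $A$ can be dropped if $G$ does not depend on $t$. Under (\ref{lin}), $A\leq C_0+C_2$ and $R\leq(C_0+C_2)/C_1$.\\
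(iii) There is exactly one constant $\lb=\lb(G)$ for which
\begin{equation}\label{erg}
w_t+G(z,Dw)=\lb\quad\hbox{in }\R^{n+2}
\end{equation}
has both a bounded subsolution and a bounded supersolution. These can be chosen periodic.\\
(iv) For every $v_0\in BUC(\R^{n+1})$, the problem
\begin{equation}\label{evol}
v_t+G(z,Dv)=0\quad\hbox{in }\R^{n+1}\times(0,+\infty),\qquad v(\cdot,0)=v_0,
\end{equation}
has a unique solution. It belongs to $BUC(Q_T)$ for all $T$, and $t^{-1}v(X,t)\to-\lb$ as $t\to+\infty$, uniformly in $X$.
\end{theorem}

We quote only the following basic facts on continuous first-order equations (see \cite{I} and \cite[Sections 4 and 6]{CIL}).

\smallskip
\noindent{\it Perron's method.} If $u_-\leq u_+$ are a continuous subsolution and a continuous supersolution in an open set, there is a function $w$ between them whose semicontinuous envelopes $w^*$ and $w_*$ are a subsolution and a supersolution.

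\smallskip
\noindent{\it Stability.} The maximum of two subsolutions is a subsolution. If the $u_j$ are locally uniformly bounded above and are subsolutions of equations which converge locally uniformly, then the half-relaxed limit $\limsup^*u_j$ is a subsolution of the limit equation. It may take the value $-\infty$, and nothing is required at such points. The symmetric statements hold for supersolutions.

\smallskip
We also need the comparison principle, proved in the Appendix. The size of the period plays no role in it.

\begin{Lemma}\label{lem:comp} Let $G$ satisfy \hyp{1}--\hyp{3}, or be a continuous function of $P$ alone. Let $\alpha\geq0$, let $g\in BUC(\R^{n+1})$, and let $u$ and $v$ be a subsolution and a supersolution of (\ref{disc}) for $t>0$, bounded on each $Q_T$, with $u(\cdot,0)\leq g\leq v(\cdot,0)$.\\
(a) For every $\delta>0$, we have $u\leq g+\delta+C_\delta t$ and $v\geq g-\delta-C_\delta t$, where $C_\delta$ depends only on $\delta$, $\alpha$, $g$ and the function $P\mapsto\sup_z|G(z,P)|$.\\
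(b) We have $u\leq v$. More precisely, for every $T>0$,
\begin{equation}\label{unif}
\lim_{r\to0}\ \sup\{u(z)-v(z')\,:\,z,z'\in Q_T,\ |z-z'|\leq r\}\leq0 .
\end{equation}
\end{Lemma}

\noindent{\bf Proof of Theorem~\ref{thm:erg}:}

\step{1} {\it The discounted problem.} Let $u$ and $v$ be a subsolution and a supersolution of (\ref{disc}) in $\R^{n+2}$, with $|u|,|v|\leq B$. For $k\in\N$, Lemma~\ref{lem:comp} applies with $g=0$ to $u(X,t-k)-Be^{-\alpha t}$ and $v(X,t-k)+Be^{-\alpha t}$. Hence $u-v\leq2Be^{-\alpha(t+k)}$ for $t\geq-k$, and $u\leq v$ follows by letting $k\to\infty$.

Perron's method between the constants $\pm C_0/\alpha$ therefore gives a continuous solution $\wa$ with $|\alpha\wa|\leq C_0$. Being the only bounded solution, it is invariant under every translation in $z$ which preserves $G$. This proves (i). In the next two steps we write $w=\wa$.

\step{2} {\it The oscillation in $y$.} Let $e$ be the unit vector of the $y$-axis, let $I=\{h\in\R:lh\leq0\}$, which is a half-line or the whole line, and set
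$$W(z)=\max_{h\in I}\,[\,w(z+he)+lh\,].$$
By periodicity the maximum is attained with $|h|\leq1$, so $W$ is bounded and continuous. We claim that $W$ is a subsolution of (\ref{disc}).

Let $W-\phi$ have a local maximum at $z_0$, with $\phi$ smooth. Let $h_0$ be optimal for $W(z_0)$ and put $z_1=z_0+h_0e$. Then
$$(z,h)\longmapsto w(z)+lh-\phi(z-he)$$
has a local maximum on $\R^{n+2}\times I$ at $(z_1,h_0)$. Varying $z$, and using $W(z_0)\leq w(z_1)$, we get
$$\phi_t(z_0)+G(z_1,D\phi(z_0))+\alpha W(z_0)\leq0 .$$
If $h_0=0$, this is the desired inequality. Otherwise $h_0$ is interior to $I$, and varying $h$ gives $D_y\phi(z_0)=-l$. By (\ref{pin}), we may then replace $z_1$ by $z_0$. This proves the claim.

By Step 1, $W\leq w$. Since $I\cap[-1,1]$ contains a full period, it follows that
\begin{equation}\label{oscy}
\max_y w(x_0,y,t_0)\leq w(x_0,y_0,t_0)+|l|\quad\hbox{for all }(x_0,y_0,t_0).
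\end{equation}

\step{3} {\it The oscillation in $t$ and in $x$.} We test the inequality $w_t+G(z,Dw)\leq C_0$ with functions which do not depend on $y$.

For $A'>A$ and $\delta>0$, the function $w-A'(t-t_0)-|x-x_0|^2/\delta$ attains its maximum over $\{t\geq t_0\}$. It does so at $t=t_0$, because $A'+G(z,p,0)>C_0$ for all $z$ and $p$. Letting $\delta\to0$ and $A'\to A$, we find $w(x_0,y,t)\leq\max_{y'}w(x_0,y',t_0)+A(t-t_0)$ for $t\geq t_0$. By periodicity in $t$,
\begin{equation}\label{osct}
\max_{y,t}w(x_0,y,t)\leq\max_y w(x_0,y,t_0)+A .
\end{equation}
Of course, $A$ is superfluous if $w$ does not depend on $t$.

For $R'>R$, the function $w-R'|x-x_0|$ attains its maximum over $\R^{n+2}$. It does so at $x=x_0$, because $G(z,p,0)>C_0$ when $|p|=R'$. By periodicity in $x$,
\begin{equation}\label{oscx}
\max w\leq\max_{y,t}w(x_0,y,t)+R\sqrt n .
\end{equation}
Adding (\ref{oscy}), (\ref{osct}) and (\ref{oscx}) proves (ii), the bounds on $A$ and $R$ under (\ref{lin}) being immediate.

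\step{4} {\it The ergodic constant.} The function $\wa-\max\wa$ takes values in $[-K,0]$ and solves (\ref{disc}) with right-hand side $-\alpha\max\wa\in[-C_0,C_0]$. This right-hand side has a limit $\lb$ along some sequence $\alpha\to0$. By stability, the two half-relaxed limits along that sequence are a bounded periodic subsolution and a bounded periodic supersolution of (\ref{erg}).

\step{5} {\it The initial value problem.} Uniqueness follows from Lemma~\ref{lem:comp}. If $v_0$ is smooth with bounded gradient, Perron's method between $v_0\pm Ct$, with $C$ large, gives a function $v$. By (\ref{unif}) applied to $v^*$ and $v_*$, it is a solution and belongs to each $BUC(Q_T)$. A general $v_0$ is a uniform limit of such data. By comparison, the corresponding solutions converge uniformly, and their limit solves (\ref{evol}).

Finally, let $\mu$ be any constant for which (\ref{erg}), with right-hand side $\mu$, has a bounded subsolution $w_1$ and a bounded supersolution $w_2$. For $C$ large, comparison gives
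$$w_1-C-\mu t\leq v\leq w_2+C-\mu t ,$$
so $t^{-1}v\to-\mu$ uniformly. This applies to $\mu=\lb$, and shows that no other constant is possible. Thus (iii) and (iv) hold. \qed

\section{Homogenization by blow-up}\label{sec:hom}

The passage from ergodicity to homogenization rests on the following consequence of Theorem~\ref{thm:erg}~(iv).

\begin{Lemma}\label{lem:blow} Let $G$ satisfy \hyp{1}--\hyp{3}. Let $B_j\subset\R^{n+2}$ be open balls centered at $0$ whose radii tend to infinity, and let $G_j\in C(B_j\times\R^{n+1})$ converge locally uniformly to $G$. Suppose that each equation
$$u_t+G_j(z,Du)=0\quad\hbox{in }B_j$$
has a real-valued subsolution $u_j$ whose maximum over $B_j$ is attained in $[0,1]^{n+2}$. Then $\lb(G)\leq0$. With supersolutions and minima instead, $\lb(G)\geq0$.
\end{Lemma}

\noindent{\bf Proof:} Subtracting constants, we assume that $\max u_j=0$. Then $u=\limsup^*u_j$ is a subsolution of $u_t+G(z,Du)=0$ in all of $\R^{n+2}$, with values in $[-\infty,0]$. It vanishes at a cluster point $(X_0,t_0)$ of the maximum points.

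Let $v$ solve (\ref{evol}) with $v_0=0$. For $k\in\N$, the function
$$\max\{u(X,t-k),\,-C_0t\}$$
is a subsolution which is bounded on each $Q_T$ and vanishes at $t=0$. It therefore lies below $v$, and so $v(X_0,t_0+k)\geq0$. Dividing by $k$ and letting $k\to\infty$, we obtain $-\lb(G)\geq0$. For supersolutions, take $u=\liminf_*u_j$ and use $\min\{u(X,t-k),C_0t\}\geq v$. \qed

\medskip
Now let $F$ satisfy \hyp{1}--\hyp{3}. For $P=(p,q)$ and $c\in\R$, the Hamiltonian $c+F(z,P+\cdot)$ also satisfies these assumptions, with $l+q$ in place of $l$; for \hyp{2}, use the bound on $D_qF$. We define
$$\Fb(P)=\lb\big(F(z,P+\cdot)\big),\qquad\hbox{so that}\qquad\lb\big(c+F(z,P+\cdot)\big)=c+\Fb(P).$$
Thus $\Fb(P)$ is the only constant for which the cell problem $w_t+F(z,P+Dw)=\Fb(P)$ has bounded periodic sub and supersolutions. After rescaling, Theorem~\ref{thm:erg}~(iv) also shows that (\ref{Fe}) has a unique solution for each initial datum in $BUC(\R^{n+1})$. The next result is stated in \cite{B} for $l=0$.

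\begin{theorem}\label{thm:hom} Let $F$ satisfy \hyp{1}--\hyp{3}. Then $\Fb$ is continuous. If $U_0\in BUC(\R^{n+1})$ and $\Ue$ solves (\ref{Fe}) with initial datum $U_0$, then, as $\e\to0$, $\Ue$ converges locally uniformly in $\R^{n+1}\times[0,+\infty)$ to the unique solution of
\begin{equation}\label{eff}
U_t+\Fb(DU)=0\quad\hbox{in }\R^{n+1}\times(0,+\infty),\qquad U(\cdot,0)=U_0 .
\end{equation}
\end{theorem}

\noindent{\bf Proof:}

\step{1} {\it Continuity of $\Fb$.} Suppose that $P_j\to P$ and $\Fb(P_j)\leq\mu$. A periodic subsolution of the cell problem for $P_j$ attains its maximum in $[0,1]^{n+2}$, and is a subsolution for $G_j=F(z,P_j+\cdot)-\mu$. Lemma~\ref{lem:blow} gives $\Fb(P)\leq\mu$. Hence the sets $\{\Fb\leq\mu\}$ are closed. Using supersolutions, so are the sets $\{\Fb\geq\mu\}$.

\step{2} {\it The blow-up.} By Lemma~\ref{lem:comp}~(a), $|\Ue-U_0|\leq\delta+C_\delta t$ for every $\delta>0$, with $C_\delta$ independent of $\e$. So $\overline U=\limsup^*\Ue$ and $\underline U=\liminf_*\Ue$ are bounded on each $Q_T$ and equal $U_0$ at $t=0$.

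Let $\phi$ be smooth, and let $\overline U-\phi$ have a strict maximum at $z_0$ over a closed ball $\overline B(z_0,2r)\subset\{t>0\}$. Along some sequence $\e_j\to0$, the functions $U^{\e_j}-\phi$ have maximum points $z_j\to z_0$ over this ball. Choose $k_j\in\Z^{n+2}$ with $\e_j^{-1}z_j-k_j\in[0,1]^{n+2}$, and set
$$u_j(z)=\e_j^{-1}\,(U^{\e_j}-\phi)(\e_jk_j+\e_jz)\qquad\hbox{for }|z|<r/\e_j .$$
Since $\e_jk_j\to z_0$, for large $j$ this function is well defined and attains its maximum in $[0,1]^{n+2}$. By the periodicity of $F$, it solves $u_t+G_j(z,Du)=0$, where
$$G_j(z,P)=\phi_t(\e_jk_j+\e_jz)+F\big(z,D\phi(\e_jk_j+\e_jz)+P\big).$$
These Hamiltonians converge locally uniformly to $\phi_t(z_0)+F(z,D\phi(z_0)+P)$, so Lemma~\ref{lem:blow} yields
$$\phi_t(z_0)+\Fb(D\phi(z_0))\leq0 .$$
Thus $\overline U$ is a subsolution of (\ref{eff}). The same argument with minima shows that $\underline U$ is a supersolution.

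\step{3} {\it Conclusion.} Lemma~\ref{lem:comp} applies to the continuous Hamiltonian $\Fb$. It gives uniqueness for (\ref{eff}), and also $\overline U\leq\underline U$. Hence $\overline U=\underline U$ is the solution of (\ref{eff}), and the equality of the two half-relaxed limits means that the convergence is locally uniform. \qed

\section{Variants and remarks}\label{sec:rem}

Since (\ref{lin}) was never needed, both theorems cover {\it time-dependent Hamiltonians of sublinear growth}. An example is $a(x,t)\log(1+|p|)+b(x,y,t)|q|$, with $a>0$ and $b$ periodic and Lipschitz.

The {\it stability of $\Fb$ with respect to $F$} is a step in the proof of \cite{B}. We did not use it, but it follows from Lemma~\ref{lem:blow}. Let $F_j\to F$ locally uniformly, each of these Hamiltonians satisfying \hyp{1}--\hyp{3} with its own constants. Step~1 of the last proof, with $G_j=F_j(z,P_j+\cdot)-\mu$, shows that $\Fb_j(P_j)\to\Fb(P)$ whenever $P_j\to P$. Hence $\Fb_j\to\Fb$ locally uniformly.

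As in \cite{B}, one may allow {\it several non-coercive variables} $y_1,\dots,y_m$, with the bounds $|D_{y_i}G|\leq C_3|q_i+l_i|$ in \hyp{3}. The running maximum is then taken in each $y_i$ separately, $|l|$ becomes $\sum_i|l_i|$ in $K$, and nothing else changes.

We have not revisited the application to $u/\e$-equations, which \cite{B} derives from these results by a level-set argument.

\section*{Appendix: Proof of Lemma~\ref{lem:comp}}

We set $\langle X\rangle=(1+|X|^2)^{1/2}$. Under either assumption, $G$ is bounded and uniformly continuous on the sets where $P$ is bounded.

\step{1} To prove (a), choose a smooth $g_\delta$ with bounded gradient and $g\leq g_\delta\leq g+\delta$. For $T>0$ and $0<\gamma<1$, put
$$C_\delta=1+\alpha\|g\|_\infty+\sup\{|G(z,P)|\,:\,z\in\R^{n+2},\ |P|\leq1+\|Dg_\delta\|_\infty\},$$
$$\psi=g_\delta+C_\delta t+\gamma\langle X\rangle+\frac{\gamma}{T-t}.$$
If $u-\psi$ were positive somewhere in $\{0\leq t<T\}$, it would have a positive maximum at a point with $t>0$. There $u>-\|g\|_\infty$, so $\psi_t+G(z,D\psi)+\alpha u\geq1$, which is impossible. Letting $\gamma\to0$ gives the bound for $u$. The bound for $v$ is symmetric, starting from $g_\delta-\delta$.

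\step{2} To prove (b), suppose that the limit in (\ref{unif}) equals $4\theta>0$. Write $\xi=(y,t)$. For $\beta,\eta,\gamma>0$, let $M(\beta,\eta,\gamma)$ be the maximum, over $0\leq t<2T$ and $0\leq t'\leq3T$, of
$$u(z)-v(z')-\frac{\theta T}{2T-t}-\frac{|\xi-\xi'|^2}{2\beta}-\frac{|x-x'|^2}{2\eta}-\gamma\langle X\rangle .$$
Our assumption gives $\lim_{\gamma\to0}M(\beta,\eta,\gamma)\geq3\theta$. By monotonicity, the limit $M(\beta)=\lim_{\eta\to0}\lim_{\gamma\to0}M(\beta,\eta,\gamma)$ exists. It is bounded and monotone in $\beta$, so $M(2\beta)-M(\beta)\to0$ as $\beta\to0$.

We take $\beta$ small, then $\eta\leq\beta$ small depending on $\beta$, and then $\gamma$ small depending on both. The constants $C$ below do not depend on these three parameters. At a maximum point $(z,z')$, we have
$$u(z)-v(z')>2\theta,\qquad|x-x'|\leq C\sqrt\eta,\qquad|\xi-\xi'|\leq C\sqrt\beta ,$$
and, using $(z,z')$ as a competitor for $M(2\beta,\eta,\gamma)$,
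\begin{equation}\label{pen}
\frac{|\xi-\xi'|^2}{4\beta}\leq M(2\beta,\eta,\gamma)-M(\beta,\eta,\gamma).
\end{equation}
If $t$ or $t'$ were $0$, then (a) with $\delta=\theta/2$ would give $\theta<g(X)-g(X')+C\sqrt\beta$. This is false for small $\beta$, because $g$ is uniformly continuous. Hence $t>0$ and $0<t'<3T$.

\step{3} Set $p=(x-x')/\eta$, $(q,\tau)=(\xi-\xi')/\beta$, $P=(p,q)$ and $c=\theta/(4T)$. The viscosity inequalities give
$$c+\tau+G(z,P+\gamma D\langle X\rangle)+\alpha u(z)\ \leq\ 0\ \leq\ \tau+G(z',P)+\alpha v(z').$$
Since $P$ is bounded independently of $\gamma$ and $u(z)>v(z')$, for small $\gamma$ we get
\begin{equation}\label{two}
G(z,P)\leq|\tau|+C,\qquad G(z',P)-G(z,P)\geq c/2 .
\end{equation}
If $G$ depends only on $P$, this is already a contradiction.

Otherwise, we combine the first inequality with \hyp{2} and $G(z,P)\geq G(z,p,0)-C_5|q|$. It follows that $|G(z,P)|\leq C(1+|q|+|\tau|)$, and that $P$ is bounded independently of $\eta$ and $\gamma$. So, for small $\eta$, replacing $x'$ by $x$ changes $G(z',P)$ by at most $c/4$. We now integrate \hyp{3}, first in $t$ by Gronwall's lemma and then in $y$. With the second inequality in (\ref{two}), this gives
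$$\frac c4\leq G(x,\xi',P)-G(x,\xi,P)\leq C|\xi-\xi'|\,(1+|q|+|\tau|)\leq C\sqrt\beta+C\,\frac{|\xi-\xi'|^2}{\beta}.$$
We insert (\ref{pen}), and let $\gamma\to0$ and then $\eta\to0$. The result is $c/4\leq C\sqrt\beta+C\,[M(2\beta)-M(\beta)]$, which is false for small $\beta$. \qed

\begin{thebibliography}{99}

\bibitem{AP} Y. Achdou and S. Patrizi, Homogenization of first-order equations with $u/\e$-periodic Hamiltonian: rate of convergence as $\e\to0$ and numerical methods, {\it Math. Models Methods Appl. Sci.} 21 (2011); arXiv:0912.1967.

\bibitem{AB} O. Alvarez and M. Bardi, Singular perturbations of nonlinear degenerate parabolic PDEs: a general convergence result, {\it Arch. Ration. Mech. Anal.} 170 (2003), 17--61.

\bibitem{ALL} O. Alvarez, J.-M. Lasry and P.-L. Lions, Convex viscosity solutions and state constraints, {\it J. Math. Pures Appl.} 76 (1997), 265--288.

\bibitem{AL} M. Avellaneda and F.-H. Lin, Compactness methods in the theory of homogenization, {\it Comm. Pure Appl. Math.} 40 (1987), 803--847.

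\bibitem{BT} M. Bardi and G. Terrone, On the homogenization of some non-coercive Hamilton-Jacobi-Isaacs equations, {\it Commun. Pure Appl. Anal.} 12 (2013), 207--236.

\bibitem{B} G. Barles, Some homogenization results for non-coercive Hamilton-Jacobi equations, {\it Calc. Var. Partial Differential Equations} 30 (2007), 449--466; arXiv:math/0605619.

\bibitem{CIL} M. G. Crandall, H. Ishii and P.-L. Lions, User's guide to viscosity solutions of second order partial differential equations, {\it Bull. Amer. Math. Soc.} 27 (1992), 1--67.

\bibitem{DK} A. Davini and E. Kosygina, Homogenization of viscous and non-viscous HJ equations: a remark and an application, {\it Calc. Var. Partial Differential Equations} 56 (2017); arXiv:1608.01893.

\bibitem{E} L. C. Evans, The perturbed test function method for viscosity solutions of nonlinear PDE, {\it Proc. Roy. Soc. Edinburgh Sect. A} 111 (1989), 359--375.

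\bibitem{IM} C. Imbert and R. Monneau, Homogenization of first-order equations with $(u/\e)$-periodic Hamiltonians. Part I: local equations, {\it Arch. Ration. Mech. Anal.} 187 (2008), 49--89.

\bibitem{I} H. Ishii, Perron's method for Hamilton-Jacobi equations, {\it Duke Math. J.} 55 (1987), 369--384.

\bibitem{LPV} P.-L. Lions, G. Papanicolaou and S. R. S. Varadhan, Homogenization of Hamilton-Jacobi equations, unpublished manuscript (1987).

\bibitem{MNT} H. Mitake, P. Ni and H. V. Tran, Quantitative homogenization of convex Hamilton-Jacobi equations with $u/\e$-periodic Hamiltonians, arXiv:2507.00663 (2025).

\end{thebibliography}

\end{document}
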